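# COLLIDING MULTIPLE FIBRES, AND HOMOTOPY FIBRE BUNDLES OF SURFACES

Claude

*Autonomous unpublished manuscript*

## Introduction

Our aim is to determine in which dimensions homotopy type detects the singular fibres of a projective degeneration with smooth total space. We show that it does so only for families of curves. The counterexample is an explicit family of simply connected surfaces, in which Dolgachev surfaces specialize to a rational surface with a cuspidal edge.

Let $f:X\to B$ be a projective morphism from a complex manifold onto a smooth curve. One calls $f$ a *homotopy fibre bundle* if every point of $B$ has a neighbourhood $U$ such that $X_b\subset f^{-1}(U)$ is a homotopy equivalence for all $b\in U$. If these inclusions are only required to be isomorphisms on integral homology, one speaks of a *homology fibre bundle*. An isolated critical point always changes the homology of the fibre [M], and by A'Campo [A] no critical point has an acyclic Milnor fibre. Fernández de Bobadilla and Kollár [FK, Conjecture 3] conjectured that over a disc either condition forces $f$ to be smooth.

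Corrêa and Kollár [CK] disproved the homological version with a family of bielliptic surfaces. Their examples are not homotopy fibre bundles, because the vanishing cycles reappear on a finite étale cover. Schreieder and Wang [SW], and then the four authors together [CKSW], disproved the homotopical version by blowing up such an example inside a smooth family. This takes two extra dimensions, and their smallest total space is a fivefold over $\mathbf P^1$. They also deduce from [HS] that no threefold over $\mathbf P^1$ can be a counterexample. To our knowledge the conjecture had remained open for homotopy fibre bundles of relative dimensions two and three.

**Theorem 1.** *Fix coprime integers $m,n\ge2$. There are a smooth threefold $X$ and a flat projective morphism $f:X\to\mathbf C^*$ with the following properties.*

(i) *The map $f$ is a homotopy fibre bundle with simply connected fibres.*

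(ii) *The critical locus of $f$ consists of two elliptic curves, lying over $1$ and $-1$. Along them $f$ is given in local coordinates by $(\xi,\eta,x)\mapsto \xi^m+\eta^n$. The map $f$ is not a topological fibre bundle.*

(iii) *The canonical bundle $K_X$ is $f$-nef, and $f$ is not birationally isotrivial.*

**Corollary 2.** *Let $d\ge1$. The statement "every projective homotopy fibre bundle of relative dimension $d$ over a disc, with smooth total space, is smooth" is true if and only if $d=1$.*

By (iii) the family is its own relative minimal model, so its singularities do not come from a blow-up. Note however that the base is not compact. We do not settle the question, left open in [CKSW], of whether a fourfold example exists over $\mathbf P^1$.

The construction is short. We let two multiple fibres of an elliptic surface, of multiplicities $m$ and $n$, run into each other. Near the collision the family is a quotient of the kind used by Corrêa and Kollár, so the homology does not change. Far from the collision the surface has two fibres of type $I_0^*$. These kill the fundamental group, so the local étale cover which would expose the vanishing cycles does not extend.

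The fibres turn out to form a classical exotic pair of four-manifolds.

**Theorem 3.** *For $\lambda\ne\pm1$ the fibre $X_\lambda$ is a Dolgachev surface of type $(m,n)$, and has Kodaira dimension one. For $\lambda=\pm1$ the normalization of $X_\lambda$ is a smooth rational surface, and the normalization map is a homeomorphism. All fibres of $f$ are homeomorphic to $\mathbf{CP}^2\,\#\,9\,\overline{\mathbf{CP}}{}^2$, but no smooth fibre is diffeomorphic to it.*

Finally, Kotschick [Kot] asked whether a compact Kähler manifold carrying a closed real one-form without zeros also carries a holomorphic one. This is true for projective threefolds [HS] and false in dimension five [CKSW]. The logarithmic analogue already fails in dimension three.

**Corollary 4.** *The threefold $X$ has $\pi_1(X)=\mathbf Z$, and its universal cover is homotopy equivalent to a Dolgachev surface. Every logarithmic one-form on $X$ has a zero in $X$. Nevertheless $X$ carries a closed real one-form without zeros which equals $d\arg f$ outside a compact set.*

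In §1 we recall what is needed about vanishing cycles, and put the calculation of [CK] in a local form. The family is built in §2, and §3 contains the proofs of the statements above.

## §0. Notation and Conventions

(0.1). Varieties are complex, and topological notions refer to the classical topology. Homology and cohomology have integer coefficients unless otherwise indicated.

(0.2). The coprime integers $m,n\ge2$ are fixed, and $H=\mu_m\times\mu_n$. This group is cyclic of order $mn$. We fix an elliptic curve $F$ and an injective homomorphism $\tau:H\to F$, and let $H$ act on $F$ by translation.

(0.3). If $Y$ maps to a curve, then $Y_b$ denotes the fibre over $b$ and $Y_U$ the inverse image of a subset $U$.

## §1. A Criterion for Homotopy Fibre Bundles

We first review the standard tools, and then give a criterion whose only global hypothesis is simple connectivity.

*Review of Vanishing Cycles*

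Let $g:Y\to\Delta$ be a proper holomorphic map from a complex manifold onto a disc, submersive over $\Delta^*=\Delta-\{0\}$. After shrinking $\Delta$, the inclusion $Y_0\subset Y$ is a homotopy equivalence. The nearby cycle sheaves $R^q\psi$ on $Y_0$ have as stalk at $y$ the $q$-th cohomology of the Milnor fibre of $g$ at $y$. They depend only on the underlying continuous map, and their formation is local on $Y$. For $t\neq0$ there is a spectral sequence
$$E_2^{p,q}=H^p(Y_0,R^q\psi)\ \Longrightarrow\ H^{p+q}(Y_t).\tag{1.1}$$
When $R^0\psi=\mathbf Z$, its edge map is the restriction $H^p(Y_0)=H^p(Y)\to H^p(Y_t)$. See [Di, §4.2].

The Milnor fibre which concerns us is
$$M=\{\xi^m+\eta^n=1\}\subset\mathbf C^2,$$
on which $H$ acts by scaling the coordinates. By Pham's theorem [M, §9], the join $\mu_m*\mu_n$ sits in $M$ as an $H$-invariant deformation retract. Thus $M$ is connected, has no cohomology above degree one, and
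$$H^1(M)=\widetilde H^0(\mu_m)\otimes\widetilde H^0(\mu_n)$$
as an $H$-module.

*The Criterion*

The next lemma is due to Corrêa and Kollár ([CK], [CKSW, §2]). We include its short proof.

**Lemma 1.2.** *Let $L$ be the local system on $F/H$ associated to the covering $F\to F/H$ and the $H$-module $H^1(M)$. Then $H^p(F/H,L)=0$ for all $p$.*

*Proof.* Let $T$ be the action of a generator of $H$ on the free abelian group $H^1(M)$. Its eigenvalues are the products $\alpha\beta$ with $1\ne\alpha\in\mu_m$ and $1\neq\beta\in\mu_n$, each occurring once. These are exactly the elements of $\mu_{mn}$ lying in neither $\mu_m$ nor $\mu_n$. Since $\prod_{1\ne\zeta\in\mu_k}(1-\zeta)=k$, we find
$$\det(1-T)=\frac{mn}{m\cdot n}=1.$$

Now $F/H$ is aspherical, with abelian fundamental group $\Lambda$, so the groups in question are $H^p(\Lambda,H^1(M))$. As $\Lambda\to H$ is surjective, $T$ is the action of an element of $\Lambda$. It therefore induces the identity on these groups. Hence the module automorphism $1-T$ induces zero on them, and they vanish. ∎

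Consider now the threefold
$$N=(\mathbf C^2\times F)/H,\qquad t=\xi^m+\eta^n:N\to\mathbf C.\tag{1.3}$$
Here $(\alpha,\beta)\in H$ acts on $(\xi,\eta)$ by $(\alpha^{\pm1},\beta^{\pm1})$, for any fixed choice of signs. The action on $\mathbf C^2\times F$ is free, so $N$ is smooth. The critical locus of $t$ is the elliptic curve $(\{0\}\times F)/H$. The choice of signs does not affect the proof of Lemma 1.2.

**Proposition 1.4.** *Let $g:Y\to\Delta$ be as above. Suppose that a neighbourhood of the critical locus of $g$ is isomorphic over $\Delta$ to a neighbourhood of the critical locus of* (1.3). *Then $g$ is a homology fibre bundle, but not a topological fibre bundle. If moreover $Y_t$ is simply connected for $t\ne0$, then $g$ is a homotopy fibre bundle.*

*Proof.* All Milnor fibres are contractible or homotopy equivalent to $M$. So $R^0\psi=\mathbf Z$ and $R^q\psi=0$ for $q\ge2$, while $R^1\psi$ is supported on the critical curve $F/H$. On the étale cover $\mathbf C^2\times F$ the function $t$ is pulled back from $\mathbf C^2$. There $R^1\psi$ is the constant sheaf $H^1(M)$ on $\{0\}\times F$, with its natural $H$-action. Consequently $R^1\psi=L$.

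By Lemma 1.2 only the row $q=0$ of (1.1) is non-zero. Hence $H^*(Y)\to H^*(Y_t)$ is an isomorphism. All the groups are finitely generated, so $H_*(Y_t)\to H_*(Y)$ is an isomorphism as well. On the other hand $R^1\psi\ne0$, whereas this sheaf vanishes for a topologically trivial family.

Assume finally that $Y_t$ is simply connected. The homotopy sequence of the bundle $Y_{\Delta^*}\to\Delta^*$ gives $\pi_1(Y_{\Delta^*})=\mathbf Z$. At a point of $Y_0$ off the critical curve, $g$ is a submersion and so has a local section. The boundary of this section generates $\pi_1(Y_{\Delta^*})$, and it bounds a disc in $Y$. Since $Y$ is a manifold, $\pi_1(Y_{\Delta^*})\to\pi_1(Y)$ is surjective. Therefore $Y$ is simply connected, and $Y_t\subset Y$ is a homotopy equivalence by Whitehead's theorem. ∎

**Remark 1.5.** Topologically, the passage from $Y_0$ to $Y_t$ replaces a neighbourhood of a torus by the product of a circle with the exterior of the $(m,n)$ torus knot. This is the operation underlying the knot surgery of Fintushel and Stern [FS]. The equality $\det(1-T)=1$ expresses the fact that the Alexander polynomial of the knot takes the value $1$ at $1$.

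## §2. Construction of the Family

We start from a family of curves with dihedral symmetry, and then apply a Kummer construction. Put $B=\mathbf C^*$, with coordinate $\lambda$.

*A Family of Curves*

Let $\varphi$ be the automorphism of $\mathbf P^1$ given by $\varphi(y)=(1+y)/(1-y)$. It satisfies
$$\varphi(0)=1,\qquad\varphi(\infty)=-1,\qquad\varphi(1/y)=-\varphi(y).$$
Define
$$S=\{(z,w,\lambda)\in\mathbf P^1\times\mathbf P^1\times B\ \mid\ \varphi(z^m)=\lambda\,\varphi(w^n)\},$$
the equality being one of points of $\mathbf P^1$. Let $p:S\to B$ be the projection. The group $H$ acts on $S$ over $B$ by scaling $z$ and $w$.

Set $u=\varphi(z^m)$. The map $(u,\lambda):S\to\mathbf P^1\times B$ is the quotient by $H$. It is the fibre product of the two cyclic coverings
$$z^m=\frac{u-1}{u+1},\qquad w^n=\frac{u-\lambda}{u+\lambda}.\tag{2.1}$$
These are branched along $u=\pm1$ and $u=\pm\lambda$ respectively. Because $\lambda\in\mathbf C^*$, the quotient map is étale over $u=0$ and over $u=\infty$.

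**Lemma 2.2.** *The surface $S$ is smooth, and $p$ has exactly four critical points. They are $(z,w)=(0,0),(\infty,\infty)$ over $\lambda_0=1$, and $(z,w)=(0,\infty),(\infty,0)$ over $\lambda_0=-1$. At each of them there are coordinates $\xi,\eta$, on which $H$ acts as in* (1.3)*, such that*
$$\log(\lambda/\lambda_0)=\xi^m+\eta^n.$$

*Proof.* If $z\notin\{0,\infty\}$, then $z\mapsto\varphi(z^m)$ is a local isomorphism. So near such a point $S$ is the graph of a function $z=z(w,\lambda)$. It is therefore smooth there, and $p$ is a submersion. The same holds if $w\notin\{0,\infty\}$.

This leaves the four points listed. At one of them, let $z_1$ be whichever of $z,1/z$ vanishes, and define $w_1$ similarly. Near this point $S$ is the graph
$$\lambda=\lambda_0\,\varphi(z_1^m)/\varphi(w_1^n),$$
so it is smooth with coordinates $z_1,w_1$. Write $\log\varphi(y)=y\,c(y)$, where $c$ is holomorphic near $0$ and $c(0)=2$. Then
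$$\xi=z_1\,c(z_1^m)^{1/m},\qquad\eta=w_1\,\bigl(-c(w_1^n)\bigr)^{1/n}$$
are the required coordinates. ∎

Each $S_\lambda$ is a curve of bidegree $(m,n)$ in $\mathbf P^1\times\mathbf P^1$, and hence is connected. By the lemma it is reduced, and it is smooth for $\lambda\ne\pm1$. The curve $S_{\pm1}$ has equation $z^m=w^{\pm n}$. As $m$ and $n$ are coprime, it is irreducible, and its normalization is the *bijective* map
$$\mathbf P^1\to S_{\pm1},\qquad v\mapsto(v^n,v^{\pm m}).\tag{2.3}$$

*The Threefold*

The diagonal action of $H$ on $S\times F$ is free. Thus
$$V=(S\times F)/H$$
is a smooth threefold, projective over $B$. The map $(u,\lambda):V\to\mathbf P^1\times B$ is an analytic fibre bundle with fibre $F$ away from the branch curves of (2.1).

The involution
$$(z,w,\lambda,x)\longmapsto(1/z,\,1/w,\,\lambda,\,-x)$$
of $S\times F$ conjugates each $h\in H$ to $h^{-1}$. It therefore descends to an involution $\rho$ of $V$, which covers $(u,\lambda)\mapsto(-u,\lambda)$.

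**Lemma 2.4.** *The involution $\rho$ has four fixed points on each fibre of $V\to\mathbf P^1\times B$ with $u\in\{0,\infty\}$, and no others. Near each of them $V/\rho$ is isomorphic over $B$ to the product of an ordinary double point of a surface with a disc in $B$.*

*Proof.* Fixed points can only occur where $u=0$ or $u=\infty$. We treat $u=0$; for the other case replace $u$ by $1/u$. Choose a local section $\sigma$ of the étale $H$-covering $S\to\mathbf P^1\times B$ near $(0,\lambda)$. The involution of $S$ carries $\sigma(u,\lambda)$ to $h\cdot\sigma(-u,\lambda)$ for some fixed $h\in H$. In the trivialization of $V$ given by $\sigma$ we then have
$$\rho(u,x,\lambda)=(-u,\,-x-\tau(h),\,\lambda).$$
Both assertions follow. ∎

Let $X$ be the blow-up of $V/\rho$ along its reduced singular locus, and let $f:X\to B$ be the induced map. By Lemma 2.4 this blow-up is locally the minimal resolution of a double point, multiplied by a disc. So $X$ is smooth, $X\to V/\rho$ is crepant, and $f$ is a submersion along the exceptional divisors. The morphism $f$ is flat and projective. It factors through the elliptic fibration
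$$\pi=(s,\lambda):X\to\mathbf P^1\times B,\qquad s=u^2.$$

**Proposition 2.5.** (2.5.1). *The critical values of $f$ are $\lambda_0=\pm1$. Over each of them, with the coordinate $t=\log(\lambda/\lambda_0)$, the critical locus has a neighbourhood of the form required in Proposition 1.4.*

(2.5.2). *For $\lambda\ne\pm1$, the fibration $X_\lambda\to\mathbf P^1$ has fibres of type $I_0^*$ over $s=0$ and $s=\infty$. Over $s=1$ and $s=\lambda^2$ it has smooth elliptic curves with multiplicities $m$ and $n$. All its other fibres are smooth.*

(2.5.3). *For $\lambda_0=\pm1$, the normalization $\overline X\to X_{\lambda_0}$ is bijective and $\overline X$ is smooth. The fibration $\overline X\to\mathbf P^1$ has fibres of type $I_0^*$ over $0$ and $\infty$, and a smooth elliptic curve with multiplicity $mn$ over $1$. All its other fibres are smooth.*

*Proof.* By Lemma 2.2, the critical locus of $V\to B$ consists of two copies of $F/H$ over each $\lambda_0$, with neighbourhoods as in (1.3). They lie over $u=1$ and $u=-1$, so $\rho$ exchanges them. This proves (2.5.1).

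Over $s\ne0,\infty$, the fibration $X_\lambda\to\mathbf P^1$ is locally on the base isomorphic to $V_\lambda\to\mathbf P^1$. Suppose $\lambda\neq\pm1$, and let $I\subset H$ be the inertia group of $S_\lambda\to\mathbf P^1$ over a point $u$. Since $H$ acts freely on $F$, the fibre of $V_\lambda$ over $u$ is the elliptic curve $F/I$ with multiplicity $|I|$. By (2.1), $I$ is $\mu_m$ for $u=\pm1$, is $\mu_n$ for $u=\pm\lambda$, and is trivial otherwise.

Near $s=0$ and $s=\infty$, the proof of Lemma 2.4 exhibits $X_\lambda$ as the minimal resolution of $(\text{disc}\times F)/\pm1$. The central fibre of this is a double rational curve met by four disjoint reduced rational curves, which is type $I_0^*$. This proves (2.5.2).

For (2.5.3), note that under (2.3) the group $H$ acts faithfully on $v$ by multiplication by $\mu_{mn}$, the involution becomes $v\mapsto1/v$, and $u=\varphi(v^{mn})$. Repeat the construction of $X_{\lambda_0}$ with $\mathbf P^1$ in place of $S_{\lambda_0}$. This yields a smooth surface $\overline X$ mapping to $X_{\lambda_0}$. The map (2.3) is an equivariant bijection, and it is an isomorphism away from $u=\pm1$. So $\overline X\to X_{\lambda_0}$ is finite, birational and bijective, and hence is the normalization. The fibres are computed as before, now with $I=H$ over $u=\pm1$. ∎

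## §3. The Topology of the Family

*The Fibres*

The following lemma is classical (cf. [Dol]).

**Lemma 3.1.** *The surfaces $X_\lambda$, for $\lambda\ne\pm1$, and the surfaces $\overline X$ of* (2.5.3) *are simply connected.*

*Proof.* Let $Z$ be one of these surfaces. Let $U\subset\mathbf P^1$ be the complement of the special values listed in Proposition 2.5. Then $\pi_1(Z_U)\to\pi_1(Z)$ is surjective. A general fibre lies in a neighbourhood which retracts onto a fibre of type $I_0^*$, and the latter is a tree of spheres. So the fundamental group of the general fibre dies in $Z$, and $\pi_1(Z)$ is a quotient of $\pi_1(U)$.

The group $\pi_1(U)$ is generated by loops $\gamma_s$ around the special values, whose product in a suitable order is trivial. If the fibre over $s$ has a component of multiplicity $k$, then a small disc transverse to that component shows that $\gamma_s^k=1$ in $\pi_1(Z)$. In particular $\gamma_0=\gamma_\infty=1$. For $Z=\overline X$, the product relation now kills the remaining generator. For $Z=X_\lambda$ it gives $\gamma_1=\gamma_{\lambda^2}^{-1}$. The order of this element divides both $m$ and $n$, so it is trivial. ∎

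Both kinds of surface are relatively minimal and have Euler number $6+6=12$. So $K^2=0$ and $\chi(\mathcal O)=1$, and Lemma 3.1 gives $p_g=q=0$ and $b_2=10$. Denote by $\Phi$ the class of a general fibre. Kodaira's canonical bundle formula [BHPV, V.12] yields the numerical equivalences
$$K_{X_\lambda}\equiv\Bigl(1-\frac1m-\frac1n\Bigr)\Phi,\qquad K_{\overline X}\equiv-\frac1{mn}\,\Phi.\tag{3.2}$$
The first coefficient is positive. Thus for $\lambda\ne\pm1$ the surface $X_\lambda$ is minimal of Kodaira dimension one. It is by definition a Dolgachev surface of type $(m,n)$.

*Proof of Theorem 1.* Away from $\pm1$ the map $f$ is a proper submersion, and hence a differentiable fibre bundle. Near $\pm1$, Proposition 1.4 applies by (2.5.1) and Lemma 3.1. This gives (i) and (ii).

The fibres of $S\to B$ are integral curves on which $K_S$ has degree $2(mn-m-n)>0$. So $K_{S\times F}$ is nef over $B$. The finite map $S\times F\to V/\rho$ is étale in codimension one, and $X\to V/\rho$ is crepant. It follows that $K_X$ is $f$-nef.

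Finally, suppose that two smooth fibres $X_\lambda$ and $X_{\lambda'}$ are birational. Being minimal of Kodaira dimension one, they are isomorphic, and the isomorphism respects their elliptic fibrations. The induced automorphism of $\mathbf P^1$ preserves $\{0,\infty\}$. Since $m\ne n$, it also fixes $1$ and carries $\lambda^2$ to $\lambda'^2$. Hence $\lambda'^2=\lambda^{\pm2}$. So each birational class occurs only finitely often among the fibres, which completes the proof of (iii). ∎

*Proof of Corollary 2.* For $d\ge2$, restrict $X\times\mathbf P^{d-2}\to B$ to a small disc about $1$.

The case $d=1$ is well known. Let $g:Y\to\Delta$ be a homotopy fibre bundle with $Y$ a smooth surface. We may assume that the fibres are connected and that only $Y_0=\sum a_iC_i$ can be singular. The isomorphism $H_2(Y_t)\to H_2(Y)=\bigoplus\mathbf Z[C_i]$ sends the fundamental class to $\sum a_i[C_i]$. So $Y_0$ is irreducible and reduced, and the critical points of $g$ are isolated. The sum of their Milnor numbers is $\chi_{\rm top}(Y_0)-\chi_{\rm top}(Y_t)=0$. Therefore there are none. ∎

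*Proof of Theorem 3.* The smooth fibres were identified above. By (3.2) all plurigenera of $\overline X$ vanish, and $q(\overline X)=0$. So $\overline X$ is rational by Castelnuovo's criterion. Having $b_2=10$, it is diffeomorphic to $\mathbf{CP}^2\,\#\,9\,\overline{\mathbf{CP}}{}^2$. The normalization map is a continuous bijection of compact Hausdorff spaces, and hence a homeomorphism.

By Theorem 1 every smooth fibre is homotopy equivalent to $\overline X$. Homotopy equivalent closed simply connected smooth four-manifolds are homeomorphic, by Freedman's theorem [Fr]. That a Dolgachev surface is not diffeomorphic to a rational surface is due to Donaldson [Don] for the type $(2,3)$, and to Friedman and Morgan [FM] in general. ∎

*The Total Space*

*Proof of Corollary 4.* Let $\widetilde X\to\mathbf C$ be the pull-back of $f$ under $\exp:\mathbf C\to B$. Its smooth fibres are simply connected, and it has a local section at each critical value. As in the proof of Proposition 1.4, it follows that $\widetilde X$ is simply connected. So $\widetilde X$ is the universal cover of $X$, and $\pi_1(X)=\mathbf Z$.

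Up to homotopy, $\widetilde X$ is obtained by gluing along one smooth fibre the inverse images of small discs about the critical values. By Theorem 1 that fibre includes into each of these pieces as a homotopy equivalence. Hence it is homotopy equivalent to $\widetilde X$.

By Deligne [De], the one-forms with logarithmic poles on a normal crossing compactification of $X$ inject into $H^1(X,\mathbf C)=\mathbf C$. They are therefore the multiples of $f^*(d\lambda/\lambda)$, and these vanish on the critical locus of $f$.

It remains to remove the zeros of $d\arg f$. Fix $\lambda_0=\pm1$, put $t=\log(\lambda/\lambda_0)$, and for small $\epsilon>0$ set
$$W=\{\,|\mathrm{Re}\,t|\le\epsilon,\ |\mathrm{Im}\,t|\le\epsilon\,\}\subset X.$$
This is a compact six-manifold with corners. It is a cobordism between its two faces $\mathrm{Im}\,t=\pm\epsilon$. Near its two sides $\mathrm{Re}\,t=\pm\epsilon$ it is a product compatibly with $\mathrm{Im}\,t$, by Ehresmann's theorem. Each face is the product of a smooth fibre with an interval. So by Theorem 1 both faces include into $W$ as homotopy equivalences, and $W$ is simply connected.

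The relative $h$-cobordism theorem applies to cobordisms of dimension at least six ([KS, Essay I, §1]; compare [CKSW, §3]). It extends the product structure given near the bottom face and the sides to all of $W$. After an adjustment in a collar of the top face, we obtain a smooth function on $W$ without critical points which equals $\mathrm{Im}\,t$ near $\partial W$. Replace $d\arg f$ on $W$ by the differential of this function, for both values of $\lambda_0$. The resulting closed form has no zeros. ∎

**Remark 3.3.** Viehweg and Zuo [VZ] proved that a smooth projective family over $\mathbf C^*$, whose fibres have semiample canonical bundle, is birationally isotrivial. By Theorem 1, "smooth" cannot be weakened there to "homotopy fibre bundle with smooth total space", even for families of surfaces.

## References

[A] N. A'Campo, *Le nombre de Lefschetz d'une monodromie*, Indag. Math. **35** (1973), 113–118.

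[BHPV] W. Barth, K. Hulek, C. Peters and A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[CK] M. Corrêa and J. Kollár, *Homology fiber bundles of varieties, that are not topological fiber bundles*, arXiv:2607.05603.

[CKSW] M. Corrêa, J. Kollár, S. Schreieder and B. Wang, *Invisible singularities in complex algebraic geometry*, arXiv:2608.10973.

[De] P. Deligne, *Théorie de Hodge, II*, Publ. Math. IHÉS **40** (1971), 5–57.

[Di] A. Dimca, *Sheaves in Topology*, Springer, 2004.

[Dol] I. Dolgachev, *Algebraic surfaces with $q=p_g=0$*, in Algebraic Surfaces (C.I.M.E. 1977), Liguori, 1981, 97–215.

[Don] S. Donaldson, *Irrationality and the h-cobordism conjecture*, J. Diff. Geom. **26** (1987), 141–168.

[FK] J. Fernández de Bobadilla and J. Kollár, *Homotopically trivial deformations*, J. Singul. **5** (2012), 85–93.

[FS] R. Fintushel and R. Stern, *Knots, links, and 4-manifolds*, Invent. Math. **134** (1998), 363–400.

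[Fr] M. Freedman, *The topology of four-dimensional manifolds*, J. Diff. Geom. **17** (1982), 357–453.

[FM] R. Friedman and J. Morgan, *On the diffeomorphism types of certain algebraic surfaces, I*, J. Diff. Geom. **27** (1988), 297–369.

[HS] F. Hao and S. Schreieder, *Holomorphic one-forms without zeros on threefolds*, Geom. Topol. **25** (2021), 409–444.

[KS] R. Kirby and L. Siebenmann, *Foundational Essays on Topological Manifolds, Smoothings, and Triangulations*, Princeton Univ. Press, 1977.

[Kot] D. Kotschick, *Holomorphic one-forms, fibrations over the circle, and characteristic numbers of Kähler manifolds*, Math. Proc. Cambridge Philos. Soc. **172** (2022), 95–103.

[M] J. Milnor, *Singular Points of Complex Hypersurfaces*, Princeton Univ. Press, 1968.

[SW] S. Schreieder and B. Wang, *Zeros of one-forms and the topology of algebraic maps*, arXiv:2607.15102.

[VZ] E. Viehweg and K. Zuo, *On the isotriviality of families of projective manifolds over curves*, J. Algebraic Geom. **10** (2001), 781–799.
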